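\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{fact}{Fact}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fP}{\mathfrak P}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
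\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Berger's list and parallel spinors without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, modulo null tensors and up to complexification, the parallel tensors and spinors of any simply connected pseudo-Riemannian manifold are those of a Riemannian holonomy group. This determines, in every signature and without an irreducibility assumption, which manifolds have a parallel spinor of non-zero length. For null parallel spinors we prove that no countable list of groups can give the answer.
\end{abstract}

\section{Introduction}

By a theorem of Wang \cite{Wa}, a non-flat simply connected irreducible Riemannian spin manifold has a parallel spinor exactly when its holonomy group is $\SU(m)$, $\Sp(m)$, $\G_2$ or $\Spin(7)$. Baum and Kath \cite{BK} found the corresponding list in indefinite signature, for manifolds that are irreducible and not locally symmetric.

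In indefinite signature irreducibility is a severe restriction. The factors in Wu's decomposition theorem \cite{Wu} are only \emph{indecomposable}: their holonomy group preserves no proper non-degenerate subspace, but it may preserve isotropic ones. These groups are not classified, and Galaev \cite{G1} showed that they can involve an arbitrary orthogonal Lie algebra. Parallel spinors on indecomposable manifolds have been described in Lorentzian signature \cite{Le}, in low dimensions \cite{Br}, for pure spinors \cite{Ka}, and for completely reducible holonomy \cite{Ik,G2}. For parallel tensors, the closest general result is due to Boubel \cite{Bo}: the algebra of parallel endomorphisms, modulo its radical, is of one of eight types.

Here we treat all signatures and all tensors and spinors at once. Let $V=\RR^{r,s}$, $n=r+s\ge2$, and let $\Delta$ be the complex spinor module, regarded also as a real representation. By a \emph{module} we mean a real representation $E$ of $\so(V)$ built from $V$ and $\Delta$ by sums, tensor products and passage to submodules. We call $v\in E$ \emph{null} if $P(v)=P(0)$ for every invariant real polynomial $P$ on $E$. In particular, a tensor or spinor of non-zero length is not null. On a simply connected manifold with holonomy algebra $\fh$, spin if $E$ involves $\Delta$, the parallel fields of type $E$ correspond to the space $E^\fh$ of vectors annihilated by $\fh$.

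The following groups will appear, together with numbers $N$.
\[
\begin{array}{l|l|c}
G & \text{contained in} & N\\ \hline
\SU(p,q),\ p+q\ge3 & \SO(2p,2q) & 2\\
\SL(m,\RR),\ m\ge3 & \SO(m,m) & 2\\
\SL(m,\CC),\ m\ge3 & \SO(2m,2m) & 4\\
\Sp(p,q),\ p+q\ge1 & \SO(4p,4q) & p+q+1\\
\Sp(m,\RR),\ m\ge1 & \SO(2m,2m) & m+1\\
\Sp(m,\CC),\ m\ge1 & \SO(4m,4m) & (m+1)^2\\
\G_2,\ \G_{2(2)}^* & \SO(7),\ \SO(4,3) & 1\\
\G_2^\CC & \SO(7,7) & 2\\
\Spin(7),\ \Spin_0(4,3) & \SO(8),\ \SO(4,4) & 1\\
\Spin(7,\CC) & \SO(8,8) & 1
\end{array}
\]
For $\mathbb K=\RR,\CC$, the groups $\GL(m,\mathbb K)$, $\SL(m,\mathbb K)$ and $\Sp(m,\mathbb K)\subset\GL(2m,\mathbb K)$ act on the sum of the standard representation and its dual. Groups are listed up to conjugacy in the full orthogonal group and up to the sign of the metric.

\begin{theorem}\label{T1}
Let $M^{r,s}$ be a simply connected pseudo-Riemannian manifold with holonomy algebra $\fh$. There is a Lie algebra $\fg$ with $\fh\subset\fg\subset\so(r,s)$ and the following properties.
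\begin{enumerate}
\item $\fg^\CC$ is conjugate in $\mathrm O(n,\CC)$ to the complexified holonomy algebra of a Riemannian manifold.
\item For every module $E$ there is a decomposition $E^\fh=E^\fg\oplus E_0$ such that $P(v+w)=P(v)$ for all $v\in E^\fg$, $w\in E_0$ and all invariant polynomials $P$. In particular, all elements of $E_0$ are null.
\item If $M$ is indecomposable and not locally symmetric, then $\fg$ is the Lie algebra of a group in the table or of one of
\begin{gather*}
\SO_0(r,s),\quad \SO(m,\CC),\quad \mathrm U(p,q),\quad \GL(m,\RR),\quad \GL(m,\CC),\\
\Sp(p,q)\cdot\Sp(1),\quad \Sp(m,\RR)\cdot\SL(2,\RR),\quad \Sp(m,\CC)\cdot\SL(2,\CC).
\end{gather*}
\end{enumerate}
\end{theorem}

So Berger's list controls every parallel tensor that is not null. For example, an indecomposable manifold of odd dimension $n\ne7$ with a parallel $p$-form of non-zero length, $0<p<n$, is locally symmetric. For spinors we obtain the following.

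\begin{theorem}\label{T2}
Let $M^{r,s}$ be a simply connected indecomposable pseudo-Riemannian spin manifold, and let $\fP$ be its space of parallel spinors. The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ has a parallel spinor $\varphi$ with $\la\varphi,\varphi\ra\ne0$.
\item[(b)] $M$ has a parallel spinor that is not null.
\item[(c)] The holonomy group of $M$ is contained in a group $G$ of the table.
\end{enumerate}
In this case $G$ can be chosen so that $\fP$, modulo the radical of its Hermitian form, is isometric to the space of spinors fixed by $G$. The form on $\fP$ then has rank $N$.

Without indecomposability, (a) and (b) are equivalent to the holonomy group lying in a product of groups of the table and a trivial group, acting on mutually orthogonal subspaces.
\end{theorem}

No completeness is assumed, and symmetric spaces are included. Outside the dimensions $7,8,14,16$, a parallel spinor of non-zero length therefore forces an indecomposable metric to be Ricci-flat K\"ahler or Ricci-flat para-K\"ahler. If $n\neq7$, such a spinor can exist on an indecomposable manifold only when $r$ and $s$ are both even or $r=s$.

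Null spinors remain. One might hope for a criterion like (c) in which a few more groups, such as stabilizers of pure spinors, are added to the table. This is impossible.

\begin{theorem}\label{T3}
Call $\psi\in\Delta_{d,d}$ \emph{exotic} if it is null, is annihilated by no non-zero complex vector, and spans the space of parallel spinors of some Ricci-flat metric of signature $(d,d)$ on $\RR^{2d}$.
\begin{enumerate}
\item There is an exotic spinor for $d=7$.
\item For $m\ge7$ and $d=3m+4$, the exotic spinors contain a real affine space of dimension at least $m^3-6m^2$.
\item For $m\ge26$ and $d=3m+4$, there is no countable family of subgroups of $\SO_0(d,d)$ such that a simply connected spin manifold of signature $(d,d)$ has a non-zero parallel spinor if and only if its holonomy group is conjugate into a member of the family.
\end{enumerate}
\end{theorem}

We do not classify the holonomy algebras $\fh$ themselves. The method is to replace $\fh$ by a minimal reductive algebra $\fg$ containing it. That such an envelope retains exactly the invariants that are not null is known in representation theory: it is a feature of the pro-reductive envelope of Andr\'e, Kahn and O'Sullivan \cite{AK,OS}. We derive the real version that we need from Luna's slice theorem. The new point is that the envelope inherits Berger's curvature criterion from $\fh$, so that the Riemannian classification applies to it. Theorem~\ref{T3} rests on a generalization of the Riemann extensions of Patterson and Walker \cite{PW}.

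Section~\ref{S2} fixes our conventions for spinors, and Section~\ref{S3} states the results that we quote. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}.

\section{Spinor modules}\label{S2}

We use the Clifford relation $xy+yx=\la x,y\ra$ and identify $\Lambda^2V$ with $\so(V)$ by
\[
(x\wedge y)z=\la y,z\ra x-\la x,z\ra y .
\]
Then $x\wedge y$ acts on $\Delta$ as $\frac12(xy-yx)$. The module $\Delta$ carries a non-degenerate $\so(V)$-invariant Hermitian form \cite{Ba}. If all values of an algebraic curvature tensor $R$ annihilate $\psi\in\Delta$, the first Bianchi identity gives the familiar relation
\begin{equation}\label{ric}
\mathrm{Ric}_R(x)\cdot\psi=0\qquad(x\in V).
\end{equation}

The rest of this section is needed only in Section~\ref{S5}. Let $V=W\oplus V_0\oplus W^*$, where $W$ and $W^*$ are isotropic, dually paired and orthogonal to $V_0$. Let $\Delta_0$ be the spinor module of $V_0$. Then
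\[
\Delta=\bigoplus_j\Delta^j,\qquad \Delta^j=\Lambda^jW^*\otimes\Delta_0 .
\]
Here $W$ acts by contraction, $W^*$ by exterior multiplication, and $u\in V_0$ by $(-1)^j$ times Clifford multiplication on $\Delta_0$. An element $B\in\gl(W)\subset\so(V)$ acts by its natural action plus $\frac12\tr B$. The subspaces $W\wedge V_0$ and $\Lambda^2W$ of $\so(V)$ lower $j$ by one and by two.

We write $\Delta^1=\Hom(W,\Delta_0)$. For $\psi\in\Delta^1$ and $(B,A)\in\gl(W)\oplus\so(V_0)$ we have
\begin{equation}\label{act}
((B,A)\psi)(w)=(A+\tfrac12\tr B)\,\psi(w)-\psi(Bw).
\end{equation}
For a basis $w_\alpha$ of $W$, the spinor $\psi$ is annihilated by $\Lambda^2W$ and by
\begin{equation}\label{U}
U=\Big\{\sum_\alpha w_\alpha\wedge u_\alpha\ \Big|\ u_\alpha\in V_0,\ \sum_\alpha u_\alpha\cdot\psi(w_\alpha)=0\Big\}.
\end{equation}

\begin{lemma}\label{L1}
Suppose that $\dim W\ge3$, that $\psi\in\Delta^1$ is injective on $W^\CC$, and that no non-zero vector of $V_0^\CC$ annihilates $\psi(W)$. Then $\psi$ is null and is annihilated by no non-zero vector of $V^\CC$. Every metric with a parallel spinor of type $\psi$ is Ricci-flat.
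\end{lemma}

\begin{proof}
The element $\mathrm{id}_W$ acts on $\Delta^1$ as $\frac12\dim W-1\ne0$. So $0$ lies in the closure of the orbit of $\psi$, and $\psi$ is null.

The three terms of $(w+u+w^*)\psi$ lie in $\Delta^0$, $\Delta^1$ and $\Delta^2$. By hypothesis the first two vanish only for $w=0$ and $u=0$. The third vanishes only for $w^*=0$, since $\psi$ has rank at least two. The last assertion follows from (\ref{ric}).
\end{proof}

\section{Some facts on Berger algebras and closed orbits}\label{S3}

For a subalgebra $\fg\subset\so(V)$, let $K(\fg)$ be the space of algebraic curvature tensors with values in $\fg$, and let $\fb(\fg)$ be the span of their values. Since $\fg$ acts on $K(\fg)$, the space $\fb(\fg)$ is an ideal of $\fg$. The operation $\fb$ preserves inclusions, commutes with complexification, and satisfies $\fb(\fb(\fg))=\fb(\fg)$. One calls $\fg$ a \emph{Berger algebra} if $\fb(\fg)=\fg$. Holonomy algebras are Berger algebras by the Ambrose--Singer theorem.

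We need the classification of Berger algebras only in the Euclidean case.

\begin{fact}[\cite{Be,Si,Al,BG}]
Let $\fk\subset\so(n)$ be a Berger algebra. There are an orthogonal decomposition $\RR^n=V_0\oplus V_1\oplus\dots\oplus V_t$ and non-zero irreducible Berger algebras $\fk_i\subset\so(V_i)$, $1\le i\le t$, with $\fk=\bigoplus\fk_i$ and $K(\fk)=\bigoplus K(\fk_i)$. For each $i$ one of the following holds.
\begin{enumerate}
\item[(I)] $\fk_i$ is $\su(m)$ with $m\ge3$, $\fsp(m)$, $\fg_2$ or $\spin(7)$.
\item[(II)] $\fk_i$ is $\so(m)$, $\mathfrak u(m)$, or $\fsp(m)\oplus\fsp(1)$ with $m\ge2$.
\item[(III)] $\fk_i$ is the isotropy algebra of an irreducible Riemannian symmetric space of dimension at least three, and $K(\fk_i)$ is spanned by the curvature tensor of that space.
\end{enumerate}
\end{fact}

All these algebras generate compact groups, and all are Riemannian holonomy algebras (see \cite{Br87} for $\fg_2$ and $\spin(7)$). In cases (II) and (III), $K(\fk_i)$ contains the curvature tensor of an irreducible symmetric space, whose Ricci tensor is non-zero. In case (I), the spaces of fixed spinors have dimensions $2$, $m+1$, $1$ and $1$ respectively \cite{Wa}.

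We call $\fg\subset\so(V)$ \emph{reductive} if $\fg^\CC$ is the Lie algebra of a connected reductive algebraic subgroup $\mathbf G\subset\Spin(V^\CC)$. Then $\mathbf G$ is defined over $\RR$, and every module is completely reducible under $\fg$. The following is a real form of a standard consequence of Luna's theorem.

\begin{lemma}\label{L2}
Let $\fg$ be reductive, $E$ a module and $v\in E$. There is a real point $v_1\in E$ in the closure of $\mathbf Gv\subset E^\CC$ whose stabilizer $\mathbf G_{v_1}$ is reductive and contains $\mathbf G_v$.
\end{lemma}

\begin{proof}
The closure of $\mathbf Gv$ contains a unique closed orbit. By Kempf's rationality theorem \cite[\S4]{Ke}, this orbit has a real point $u$. The group $\mathbf G_u$ is defined over $\RR$, and it is reductive by Matsushima's criterion. Choose a $\mathbf G_u$-invariant complement $S$ of $\fg^\CC u$ in $E^\CC$ that is defined over $\RR$. Let $S_0\subset S$ be the set of points whose $\mathbf G_u$-orbit has $0$ in its closure.

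By Luna's slice theorem (\cite{Lu}, see also \cite[\S6]{PV}), the map
\[
\mathbf G\times_{\mathbf G_u}S_0\longrightarrow\{x\in E^\CC\mid u\in\overline{\mathbf Gx}\},\qquad [a,z]\longmapsto a(u+z),
\]
is bijective. Hence $\rho(a(u+z))=au$ is a well-defined equivariant map on the right-hand side, and it commutes with complex conjugation. The point $v_1=\rho(v)$ has the required properties.
\end{proof}

\section{The fixed tensors and spinors of a holonomy algebra}\label{S4}

Let $\fh\subset\so(V)$ be a Berger algebra. Since $\so(V)$ is reductive, we can choose a reductive subalgebra $\fg\supset\fh$ of minimal dimension. Let $\mathbf G$ be its complex group.

\subsection{The envelope is a Berger algebra}\label{S41}

A maximal compact subgroup of $\mathbf G$ preserves a Euclidean real form $\RR^n$ of $V^\CC$. Its Lie algebra $\fk\subset\so(n)$ satisfies $\fk^\CC=\fg^\CC$, so $\fb(\fg)^\CC=\fb(\fk)^\CC$. By the Fact, the Berger algebra $\fb(\fk)$ generates a compact group. Therefore $\fb(\fg)$ is reductive. Moreover
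\[
\fh=\fb(\fh)\subset\fb(\fg)\subset\fg .
\]
Minimality gives $\fb(\fg)=\fg$, and hence $\fb(\fk)=\fk$. The Fact now applies to $\fk$ itself, which proves part 1 of Theorem~\ref{T1}. From now on $V_i$ and $\fk_i$ refer to its decomposition.

\subsection{The fixed vectors}\label{S42}

A module decomposes as $E=E^\fg\oplus\fg E$. Put $E_0=\fg E\cap E^\fh$, so that $E^\fh=E^\fg\oplus E_0$.

Let $w\in E_0$, and let $w_1$ be the point given by Lemma~\ref{L2}. The annihilator of $w_1$ in $\fg$ is reductive and contains $\fh$. By minimality it equals $\fg$, so $w_1\in E^\fg$. But $w_1$ lies in the closure of $\mathbf Gw$ and hence in $\fg E$. Thus $w_1=0$.

For $v\in E^\fg$ it follows that $v$ lies in the closure of $\mathbf G(v+w)=v+\mathbf Gw$. An invariant polynomial $P$ extends to a $\mathbf G$-invariant polynomial on $E^\CC$, so $P(v+w)=P(v)$. This proves part 2.

\subsection{The real forms}\label{S43}

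The subspace $V^\fg$ is non-degenerate and has complexification $V_0^\CC$. On the orthogonal complement of $V_0^\CC$, the self-adjoint endomorphisms that commute with $\fg$ are spanned by the projections $\pi_i$ onto $V_i^\CC$, $1\le i\le t$. Indeed, the $V_i$ are pairwise inequivalent irreducible Euclidean representations of $\fk$.

Complex conjugation with respect to $V$ therefore permutes the $\pi_i$. Each orbit of this permutation gives a non-degenerate $\fg$-invariant subspace of $V$, and $\fg$ is the direct sum of the corresponding ideals. If $\fh$ is indecomposable, then $V^\fg=0$ and there is only one orbit. It suffices to describe $\fg$ in this situation.

Suppose that $t=2$ and that conjugation exchanges $\pi_1$ and $\pi_2$. Then $\pi_1$ identifies $V$ with $V_1^\CC$, the metric with twice the real part of the complex metric, and $\fg$ with $\fk_1^\CC$. In cases (I) and (II) we obtain the complex groups in Theorem~\ref{T1}.

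Suppose that $t=1$. In cases (I) and (II) the possibilities are as follows.
\begin{itemize}
\item If $\fk=\so(n)$, then $\fg=\so(r,s)$.
\item If $\fk=\mathfrak u(m)$, or $\fk=\su(m)$ with $m\ge3$, the skew endomorphisms commuting with $\fg$ form a line. It is spanned by some $J$ with $J^2=\pm1$, and $\fg$ is the centralizer of $J$ in $\so(V)$ or its derived algebra. For $J^2=-1$ we get $\mathfrak u(p,q)$ and $\su(p,q)$. For $J^2=1$ we get $\gl(m,\RR)$ and $\fsl(m,\RR)$.
\item If $\fk=\fsp(m)$, the commutant of $\fg$ is a real form of the algebra of complex $2\times2$ matrices, with skew trace-free elements, and $\fg$ is its centralizer in $\so(V)$. The quaternions give $\fsp(p,q)$, and the real matrices give $\fsp(m,\RR)$.
\item If $\fk=\fsp(m)\oplus\fsp(1)$ with $m\ge2$, the preceding item applies to the first ideal of $\fg$. The second ideal is the centralizer of the first.
\item If $\fk=\fg_2$, then $\fg$ is the compact or the split form. If $\fk=\spin(7)$, then $\fg$ is $\spin(7)$ or $\spin(4,3)$, because only these real forms have a real $8$-dimensional spin representation. In each case the invariant metric is unique up to a factor.
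\end{itemize}
Thus case (I) produces exactly the table, and case (II) the remaining groups of Theorem~\ref{T1}.

\subsection{The symmetric case}

Let $\fh$ be the holonomy algebra of an indecomposable manifold $M$, and suppose that case (III) occurs. If $t=2$, it occurs for both summands. Then $K(\fg)^\CC$ is spanned by $\fg$-invariant tensors $R_i$ with values in $\fk_i^\CC$. They define parallel complex tensor fields on $M$, and the curvature of $M$ is $\sum f_iR_i$ with functions $f_i$.

The second Bianchi identity gives $df_i\wedge R_i=0$ for each $i$. Hence $df_i\wedge a=0$ for all $a\in\fk_i\subset\Lambda^2V_i$. The space $\{x\in\RR^n\mid x\wedge\fk_i=0\}$ is an invariant subspace of $V_i$. It is not all of $V_i$, because $\dim V_i\ge3$, so it is zero. Therefore $df_i=0$, and $M$ is locally symmetric. This completes the proof of Theorem~\ref{T1}.

\subsection{The fixed spinors}

We prove Theorem~\ref{T2}. Take $E=\Delta$ in Section~\ref{S42}, so that $\fP=\Delta^\fg\oplus E_0$.

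The complex subspaces $\Delta^\fg$ and $\fg\Delta$ are orthogonal, so the Hermitian form is non-degenerate on $\Delta^\fg$. The elements of $E_0$ are null and so have length zero. By polarization the form vanishes on $E_0$. Hence $E_0$ is the radical of $\fP$, and $\fP/E_0$ is isometric to $\Delta^\fg$.

Clearly (a) implies (b). If (b) holds, then $\Delta^\fg\ne0$, so $\fk$ annihilates a non-zero spinor. In Euclidean signature, (\ref{ric}) then shows that every element of $K(\fk)$ is Ricci-flat. This excludes cases (II) and (III). By Section~\ref{S43}, $\fg$ is a direct sum of algebras from the table, acting on mutually orthogonal subspaces, and it is trivial on their orthogonal complement. In the indecomposable case it is a single algebra from the table. This proves (c).

The dimension of $\Delta^\fg=\Delta^\fk$ is Wang's number if $t=1$. If $t=2$, then $\Delta$ is the tensor product of the spinor modules of $V_1$ and $V_2$, taken twice when $\dim V_1$ is odd. This gives the values of $N$.

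Conversely, the Lie algebra of a product of groups from the table is reductive and annihilates a non-zero spinor, since its compact form does. As above, the Hermitian form is non-degenerate on its fixed space. So (c) implies (a), and Theorem~\ref{T2} is proved.

\medskip\noindent\textbf{Remark.}
In the proof of Theorem~\ref{T2} we used only that $\fh$ is a Berger algebra. Hammerl \cite{Ha} has recently shown that the conformal holonomy algebra of a conformal structure of signature $(p,q)$, $p+q\ge3$, is a Berger subalgebra of $\so(p+1,q+1)$. Twistor spinors correspond to parallel spin tractors \cite{BJ}. Consequently, a simply connected conformal spin manifold has a twistor spinor whose spin tractor is not null if and only if its conformal holonomy lies in a product of groups from the table and a trivial group.

\section{Null parallel spinors}\label{S5}

\subsection{A construction}

Let $V=W\oplus V_0\oplus W^*$, $\psi\in\Delta^1$ and $U$ be as in Section~\ref{S2}. Let $\fl\subset\gl(W)\oplus\so(V_0)$ be a subalgebra annihilating $\psi$. We write points of $V$ as $(v,y,x)$, put $x^\alpha=\la w_\alpha,x\ra$, and identify $dx^\alpha$ with $w_\alpha$.

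Define $\tau:S^2U\to\Lambda^2W\otimes\Lambda^2V_0\subset\Lambda^4V$ by $\tau(u\odot u')=u\wedge u'$. To $T\in S^2U$ we attach endomorphisms $T_{\alpha\beta}$ of $V_0$, linear in $T$, by
\[
(u\odot u')_{\alpha\beta}\,y=\la u'_\beta,y\ra u_\alpha+\la u_\beta,y\ra u'_\alpha .
\]
Checking on $T=u\odot u'$ shows that
\begin{equation}\label{T}
T_{\alpha\beta}^*=T_{\beta\alpha},\qquad \sum_\alpha w_\alpha\wedge T_{\alpha\beta}y\in U,\qquad \tau(T)=-\sum_{\alpha,\beta}T_{\alpha\beta}\,dx^\alpha\wedge dx^\beta .
\end{equation}
The elements in the middle of (\ref{T}) span the space of contractions of $T$.

An $\fl$-valued $1$-form $\theta=(B,A)$ on $W^*$ is \emph{torsion-free} if $Bw\in W\otimes W$ is symmetric for every $w\in W$. We put $F=dA+A\wedge A$. This is a function on $W^*$ with values in $\Lambda^2W\otimes\Lambda^2V_0$.

\begin{proposition}\label{P}
Let $\theta$ be torsion-free, and let $T:W^*\to S^2U$ be smooth with $\tau(T)=F$. Put $H_{\alpha\beta}=\la T_{\alpha\beta}y,y\ra+\delta_{\alpha\beta}\sum_\gamma(x^\gamma)^2$. Then the metric
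\begin{equation}\label{g}
g=2\la dx,dv+Bv\ra+\la dy+Ay,dy+Ay\ra+\sum_{\alpha,\beta}H_{\alpha\beta}\,dx^\alpha dx^\beta
\end{equation}
on $V$ has a frame in which the constant spinor $\psi$ is parallel. Let $\chi=\sum\chi^j$ be any non-zero parallel spinor, and let $\chi^j$ be its non-zero component of highest degree. Then:
\begin{enumerate}
\item[(i)] $d\chi^j+\theta\chi^j=0$. In particular $\chi^j$ depends only on $x$, vanishes nowhere, and is annihilated by the values of $d\theta+\theta\wedge\theta$.
\item[(ii)] $\chi^j(x)$ is annihilated by all contractions of $T(x)$.
\item[(iii)] If $\theta$ and $T$ vanish on some non-empty open set, then $j\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $g=\la\vartheta,\vartheta\ra$ for the $V$-valued coframe $\vartheta=\vartheta^++\vartheta^0+dx$, where
\[
\vartheta^+=dv+Bv+\tfrac12\sum H_{\alpha\beta}\,w_\alpha\,dx^\beta,\qquad \vartheta^0=dy+Ay .
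\]
By (\ref{T}), the form $\mu=\sum(w_\alpha\wedge T_{\alpha\beta}y)\,dx^\beta$ takes values in $U$. We show that the Levi-Civita connection form is $\omega=\theta+\mu+\nu$ with a $\Lambda^2W$-valued form $\nu$. For this we check the three components of $d\vartheta+\omega\wedge\vartheta=0$.

The $W^*$-component vanishes because $\theta$ is torsion-free. The $V_0$-component is $Fy+\sum T_{\alpha\beta}y\,dx^\alpha\wedge dx^\beta$, which vanishes because $\tau(T)=F$. Modulo $W$-valued combinations of the $dx^\alpha\wedge dx^\beta$, we have
\[
d\vartheta^++B\wedge\vartheta^++\mu\wedge\vartheta^0\equiv\sum w_\alpha\,dx^\beta\wedge\sigma_{\alpha\beta},\qquad
\sigma_{\alpha\beta}=\tfrac12\la(T_{\alpha\beta}-T_{\beta\alpha})y,\vartheta^0\ra .
\]
Since $\sigma_{\alpha\beta}$ is skew, this is cancelled by $\nu_1\wedge dx$, where $\nu_1=\frac12\sum\sigma_{\alpha\beta}\,w_\alpha\wedge w_\beta$. By the usual Koszul formula, every $W$-valued combination of the $dx^\alpha\wedge dx^\beta$ equals $-\nu_2\wedge dx$ for some $\Lambda^2W$-valued form $\nu_2$. So $\nu=\nu_1+\nu_2$ makes the $W$-component vanish.

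Thus $\omega$ takes values in $\fl\oplus U\oplus\Lambda^2W$, and $\psi$ is parallel. Since $\mu$ and $\nu$ lower the degree, the top component of $d\chi+\omega\chi=0$ gives (i).

At $y=0$, the curvature evaluated on a direction $z\in V_0$ and on $\partial/\partial x^\beta$ equals $\sum_\alpha w_\alpha\wedge T_{\alpha\beta}z$ modulo $\Lambda^2W$. It annihilates $\chi$, and the component of degree $j-1$ gives (ii).

Where $\theta$ and $T$ vanish, $g$ is the product of a flat metric and the metric $2\la dx,dv\ra+\sum_\gamma(x^\gamma)^2\sum_\alpha(dx^\alpha)^2$. Its curvature on $\partial/\partial x^\alpha$, $\partial/\partial x^\beta$ is a non-zero multiple of $w_\alpha\wedge w_\beta$. So $\Lambda^2W$ annihilates $\chi^j$ there, which forces $j\le1$.
\end{proof}

\subsection{Signature $(7,7)$}

Let $W=\RR^4$, and let $V_0$ be a copy of $\Lambda^2W$ with the wedge pairing. We write $[a,b]$ for $a\wedge b$ regarded as an element of $V_0$. Then $\so(V_0)\cong\fsl(W)$ and $\Delta_0=(W\oplus\Lambda^3W)^\CC$. Clifford multiplication $V_0\otimes W\to\Lambda^3W$ is the wedge product, up to a factor.

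Let $\psi:W\to\Delta_0$ be the inclusion, and let $\fl=\fsl(W)$ be embedded diagonally in $\gl(W)\oplus\so(V_0)$. Then $\fl$ annihilates $\psi$ by (\ref{act}), and Lemma~\ref{L1} applies.

Let $\{i,j,k,l\}=\{1,2,3,4\}$, and let $X_{ij}\in\fl$ send $w_j$ to $w_i$ and the other basis vectors to zero. It acts on $V_0$ as a multiple of $[w_i,w_k]\wedge[w_i,w_l]$. For every function $f$, the form $fX_{ij}\,dx^i$ is torsion-free. Its $F$ is a multiple of $df\wedge w_i\wedge[w_i,w_k]\wedge[w_i,w_l]$. For $w\in W$, the elements
\[
u=w\wedge[w_i,w_l]+w_i\wedge[w,w_l],\qquad u'=w_i\wedge[w_i,w_k]
\]
lie in $U$, and $u\wedge u'=w\wedge w_i\wedge[w_i,w_k]\wedge[w_i,w_l]$. So $F=\tau(T)$ for some $T$ that is linear in $df$.

Choose twelve disjoint closed balls in $W^*$ and non-zero functions $f_{ij}$, $i\neq j$, supported in their interiors, one in each. Apply Proposition~\ref{P} to $\theta=\sum f_{ij}X_{ij}\,dx^i$ and the sum of the corresponding tensors $T$.

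By (i), the top component of a parallel spinor is a constant $\phi$ outside the balls. In the ball belonging to $f_{ij}$ its values have the form $\exp(tX_{ij})\phi$. Since $df_{ij}\wedge dx^i$ is non-zero somewhere, (i) also gives $X_{ij}\phi=0$. Hence $\phi$ is $\fsl(W)$-invariant. By (iii) it lies in $\Delta^0$ or $\Delta^1$. There are no invariants in $\Delta^0$, and those in $\Delta^1$ are the multiples of $\psi$. Subtracting a multiple of $\psi$ and repeating the argument, we see that $\psi$ spans the parallel spinors. This proves part 1 of Theorem~\ref{T3}.

\subsection{Signature $(3m+4,3m+4)$}

\textbf{The spinors.}
Let $m\ge7$. Let $Y$ have basis $y_1,y_2,e_1,\dots,e_m$, with dual basis $\xi^1,\xi^2,\varepsilon^1,\dots,\varepsilon^m$, and let $Y'$ be the span of the $e_i$. Put $V_0=Y\oplus Y^*$, with $\la y,\xi\ra=\xi(y)$, and $\Delta_0=\Lambda Y^\CC$. Then $Y$ acts by exterior multiplication, and $\xi\in Y^*$ acts by the contraction $\iota_\xi$.

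Let $I$ be the set of the $2m$ pairs $(i,i+1)$ and $(i,i+2)$, with indices modulo $m$. For $a=(i,j)\in I$ put $\zeta^a=\varepsilon^j\wedge\varepsilon^i\in\so(V_0)$. Consider families $(\beta_a)_{a\in I}$ in $\Lambda^2Y'$ that satisfy
\begin{equation}\label{beta}
\zeta^a\cdot\beta_b=\delta^a_b,\qquad
\sum_{a=(i,j)\in I}\big(\iota_{\varepsilon^i}\beta_a\otimes\varepsilon^j-\iota_{\varepsilon^j}\beta_a\otimes\varepsilon^i\big)=4\sum_ke_k\otimes\varepsilon^k .
\end{equation}
These are $4m^2+m^2$ affine equations in $m^2(m-1)$ unknowns. One solution is $\beta_{(i,j)}=e_i\wedge e_j$, because each index occurs in four pairs. So the solutions form an affine space of dimension at least $m^3-6m^2$.

Fix a solution. Put $I_*=I\cup\{*\}$, $\beta_*=y_1\wedge y_2$ and $\zeta^*=\xi^2\wedge\xi^1$, so that $\zeta^a\cdot\beta_b=\delta^a_b$ for all $a,b\in I_*$. Let $W$ have basis $w_0$, $w_a$ $(a\in I_*)$, and define
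\[
\psi(w_0)=1,\qquad \psi(w_a)=\beta_a .
\]
Then $V$ has signature $(3m+4,3m+4)$, and $\psi$ is an injective affine function of $(\beta_a)_{a\in I}$.

The map $\psi:W^\CC\to\Delta_0$ is injective, since $\zeta^a\cdot\beta_b=\delta^a_b$. Suppose that $y+\xi$ annihilates $\psi(W)$. Then $y=0$ and $\iota_\xi\beta_a=0$ for all $a\in I_*$. The case $a=*$ and the second equation of (\ref{beta}) then give $\xi=0$. So Lemma~\ref{L1} applies.

By (\ref{U}), the space $U$ contains the following elements, for all $\xi\in Y^*$ and $a\in I_*$:
\[
w_0\wedge\xi,\qquad u_{a,\xi}=w_a\wedge\xi-w_0\wedge\iota_\xi\beta_a,\qquad w_*\wedge\varepsilon^p,\qquad w_*\wedge y_1,\qquad w_*\wedge y_2 .
\]

\medskip\noindent\textbf{The algebra $\fl$.}
Let $\zeta\in\Lambda^2Y^*\subset\so(V_0)$ act on $W$ by $w_0\mapsto0$ and $w_a\mapsto(\zeta\cdot\beta_a)w_0$. Define $Z=(B_0,A_0)$ by
\[
B_0w_0=-3w_0,\qquad B_0w_a=w_a,\qquad A_0=2\Big(\sum_{i=1}^2y_i\wedge\xi^i+\sum_{k=1}^me_k\wedge\varepsilon^k\Big).
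\]
Then $\frac12\tr B_0=m-1$, and $A_0$ acts on $\Lambda^pY$ as $2p-(m+2)$. Hence
\begin{equation}\label{wt}
A_0+\tfrac12\tr B_0=2p-3\quad\text{on }\Lambda^pY .
\end{equation}
We have $[Z,\zeta]=-4\zeta$. By (\ref{act}), the Lie algebra $\fl=\RR Z\oplus\Lambda^2Y^*$ annihilates $\psi$.

\medskip\noindent\textbf{The metric.}
Choose functions $f_1,f_2$ of $x^0$ with disjoint compact supports and with $f_1(1)=f_2(2)=1$. Put
\[
\theta=f\Big(Z\,dx^0+\sum_{a\in I_*}\zeta^a\,dx^a\Big),\qquad f=f_1x^* .
\]
This form is torsion-free, since $Bw_0=-3f\,w_0\otimes w_0$ and $Bw_a=f(w_0\otimes w_a+w_a\otimes w_0)$. With $f_3=f_1'x^*-4f^2$ we find
\begin{equation}\label{curv}
d\theta+\theta\wedge\theta=f_1\,dx^*\wedge\Big(Z\,dx^0+\sum_{a\in I}\zeta^a\,dx^a\Big)+f_3\sum_{a\in I_*}\zeta^a\,dx^0\wedge dx^a .
\end{equation}
Thus $F=f_1F_1+f_3F_3$, where
\[
F_1=w_*\wedge\Big(w_0\wedge A_0+\sum_{a\in I}w_a\wedge\zeta^a\Big),\qquad F_3=\sum_{a\in I_*}w_0\wedge w_a\wedge\zeta^a .
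\]

We claim that $F_1$ and $F_3$ lie in $\tau(S^2U)$. For $F_3$ this follows from
\begin{equation}\label{e1}
(w_0\wedge\xi)\wedge u_{a,\xi'}=-w_0\wedge w_a\wedge\xi\wedge\xi' .
\end{equation}
For $F_1$ we use
\[
(w_*\wedge\varepsilon^p)\wedge u_{a,\varepsilon^q}=-w_*\wedge\big(w_a\wedge\varepsilon^p\wedge\varepsilon^q+w_0\wedge\iota_{\varepsilon^q}\beta_a\wedge\varepsilon^p\big).
\]
For $a=(i,j)$ this gives, modulo $\tau(S^2U)$,
\[
w_*\wedge w_a\wedge\zeta^a\equiv-\tfrac12\,w_*\wedge w_0\wedge\big(\iota_{\varepsilon^i}\beta_a\wedge\varepsilon^j-\iota_{\varepsilon^j}\beta_a\wedge\varepsilon^i\big).
\]
By (\ref{beta}), the sum over $a\in I$ is $-2\,w_*\wedge w_0\wedge\sum_ke_k\wedge\varepsilon^k$. Hence
\[
F_1\equiv2\sum_{i=1}^2w_*\wedge w_0\wedge y_i\wedge\xi^i=-2\sum_{i=1}^2(w_*\wedge y_i)\wedge(w_0\wedge\xi^i)\equiv0,
\]
which proves the claim.

Choose $T_1,T_3\in S^2U$ with $\tau(T_1)=F_1$ and $\tau(T_3)=F_3$, and put
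\[
T=f_1T_1+f_3T_3+f_2\sum_{a\in I_*}\sum_\xi x^a\,(w_0\wedge\xi)\odot u_{a,\xi},
\]
where $\xi$ runs through the basis of $Y^*$. The last sum lies in the kernel of $\tau$ by (\ref{e1}). So $\tau(T)=F$, and (\ref{g}) is a Ricci-flat metric for which $\psi$ is parallel.

\medskip\noindent\textbf{Uniqueness of the parallel spinor.}
Let $\chi$ be parallel. Both $\theta$ and $T$ vanish for large $x^0$, so $\chi=\chi^0+\chi^1$ by (iii).

On the hyperplane $x^0=2$ we have $\theta=0$, so $\chi^1$ is a constant $\phi\in\Hom(W,\Delta_0)$ there. Consider the point of this hyperplane where $x^a=1$ and $x^b=0$ for all other $b\in I_*$. At this point the contractions of $T$ include all $w_0\wedge\xi$ and all $u_{a,\xi}$, because these elements are linearly independent as $\xi$ runs through a basis. By (ii),
\[
\iota_\xi\phi(w_0)=0,\qquad \iota_\xi\phi(w_a)=\iota_\xi\beta_a\wedge\phi(w_0)\qquad(\xi\in Y^*,\ a\in I_*).
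\]
So $\phi(w_0)$ is a scalar $c$, and each $\phi(w_a)-c\beta_a$ is a scalar. After replacing $\chi$ by $\chi-c\psi$, we may assume that $\phi$ lies in
\[
C=\{\phi\in\Delta^1\mid\phi(w_0)=0,\ \phi(W)\subset\Lambda^0Y^\CC\}.
\]
By (\ref{act}) and (\ref{wt}), $\Lambda^2Y^*$ annihilates $C$, and $Z$ acts on $C$ as $-4$. Thus $C$ is $\fl$-invariant, and by (i) $\chi^1$ takes values in $C$ everywhere.

At a point with $x^0=1$ and $x^*=0$, formula (\ref{curv}) shows that $Z$ is a value of $d\theta+\theta\wedge\theta$. It is invertible on $C$, so $\chi^1=0$ by (i). It is also invertible on $\Delta^0$, where its eigenvalues are the odd numbers $2p-3$. So $\chi^0=0$ as well. Hence $\psi$ spans the parallel spinors, and part 2 of Theorem~\ref{T3} follows.

\subsection{There is no countable list}

Let $d=3m+4$ with $m\ge26$, and suppose that $G_1,G_2,\dots$ is a family as in part 3 of Theorem~\ref{T3}. For an exotic spinor $\psi$, let $\fh_\psi$ be the holonomy algebra of a metric whose parallel spinors it spans. Then $\fh_\psi$ is conjugate into some $G_i$, and we must show that countably many groups cannot suffice for this.

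Each $G_i$ is understood, as in Theorem~\ref{T2}(c), to be a Lie subgroup whose Lie algebra annihilates a non-zero spinor. A conjugate of this Lie algebra contains $\fh_\psi$, so the fixed space of that conjugate is exactly $\CC\psi$. All exotic spinors assigned to the same $G_i$ therefore lie in a single orbit of $\CC^*\times\mathrm{Pin}(d,d)$. This group has dimension
\[
d(2d-1)+2=18m^2+45m+30,
\]
which is less than $m^3-6m^2$ for $m\ge26$. Countably many of its orbits cannot cover the affine space of part 2. This proves part 3 for families of groups that fix a spinor.

The requirement that $G_i$ fix a spinor costs nothing if $G_i$ is itself a holonomy group, since a manifold with holonomy $G_i$ then has a parallel spinor by assumption. The general case reduces to this one by the following gluing argument.

Let $G_i$ be any member of the family. Consider the holonomy groups, conjugated into $G_i$, of the metrics constructed for part 2. Let $\mathfrak a_i$ be the Lie algebra that they generate. By dimension, $\mathfrak a_i$ is generated by finitely many of them, and the group they generate lies in $G_i$. We show that $\mathfrak a_i$ annihilates a non-zero spinor, so that the previous argument applies with $\mathfrak a_i$ in place of the Lie algebra of $G_i$.

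We may multiply the term $\delta_{\alpha\beta}\sum_\gamma(x^\gamma)^2$ in (\ref{g}) by a cut-off function of $x^0$ that equals $1$ on a large interval. The proofs of Proposition~\ref{P} and of part 2 are unaffected, and we use these metrics throughout the present subsection. Each of them is flat on the half-spaces $x^0<-c$ and $x^0>c$ for some $c$, where its coframe is the standard one.

Take the finitely many metrics generating $\mathfrak a_i$. In each, choose an embedded path from one flat half-space to the other, together with finitely many embedded arcs branching off from it, so that the parallel translates of the curvature along this tree span the holonomy algebra. This is possible by the Ambrose--Singer theorem and general position. Replace each manifold by a contractible neighbourhood of its tree whose two ends are flat cylinders around straight segments.

Now join these neighbourhoods end to end by flat tubes. A flat tube is an immersed neighbourhood of a curve in $\RR^{d,d}$, and it can be attached at its two ends by any prescribed linear isometries. We choose these isometries so that the holonomy groups of the pieces are placed in the given positions inside $G_i$. The result is a contractible manifold, hence simply connected and spin, with holonomy algebra $\mathfrak a_i$ and holonomy group contained in $G_i$. By the assumption on the family it has a non-zero parallel spinor. So $\mathfrak a_i$ annihilates a non-zero spinor, and the proof of Theorem~\ref{T3} is complete.

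\end{document}
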